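\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

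\title[Bilinear varieties in transverse sets]{Transverse sets over finite fields: bilinear varieties of optimal codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a product of two vector spaces over $\F_p$ is transverse if each of its non-empty rows and columns is a subspace. We prove that a transverse set of density $\delta$ contains a bilinear variety of codimension $O_p(\log\delta^{-1})$. This is optimal up to the constant for every transverse set, and it improves the bound $O(\log^3\delta^{-1})$ of Mili\'cevi\'c. Equivalently, the bilinear Bogolyubov theorem holds with linear bounds when the number of horizontal and vertical sums is unrestricted. The main new tool is a theorem on the degrees of functions supported on a bilinear variety whose equations satisfy a Hall-type rank condition. It produces points in general position even when such points are exponentially rare.
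\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Transverse sets and bilinear varieties}

A subset of $\F_p^n$ of density $p^{-d}$ which is closed under addition is cut out by $d$ linear equations. This paper concerns the bilinear counterpart of this fact. Let $V$ and $Y$ be finite-dimensional vector spaces over $\F_p$. For $A\subseteq V\times Y$, write
$$A_x:=\{y\colon (x,y)\in A\}\quad\text{and}\quad A^y:=\{x\colon (x,y)\in A\}.$$

\begin{defn}[Transverse set and bilinear variety]
A set $A\subseteq V\times Y$ is \emph{transverse} if every non-empty $A_x$ and every non-empty $A^y$ is a subspace. A \emph{bilinear variety of codimension at most $r$} is a set
$$\{(x,y)\in V'\times Y'\colon \beta_1(x,y)=\dots=\beta_m(x,y)=0\},$$
where $V'\leq V$ and $Y'\leq Y$ are subspaces, the $\beta_i$ are bilinear forms, and $\codim V'+\codim Y'+m\leq r$.
\end{defn}

Transverse sets arise from the bilinear Bogolyubov theorem of Bienvenu and L\^e \cite{BL} and of Gowers and Mili\'cevi\'c \cite{GM}, which was developed for the study of the M\"obius function over function fields and of the Gowers $U^4$ norm. It says that boundedly many horizontal and vertical differences of a dense set produce a bilinear variety of bounded codimension. In particular, a dense transverse set contains such a variety. Bienvenu, Gonz\'alez-S\'anchez and Mart\'inez \cite{BGM} showed that it need not be a variety itself.

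The problem is then to find the correct order of the codimension for a transverse set of density $p^{-d}$. The work of Hosseini and Lovett \cite{HL} gives $O(d^{80})$ for fixed $p$. Mili\'cevi\'c \cite{Mil} improved this to
$$\codim V'=O(d^3),\qquad \codim Y'=O(d^2),\qquad m=O(d).$$
A linear bound for all three quantities is known if $A$ is assumed to be the zero set of a family of bilinear forms, of any size. In that case it follows from the equivalence of slice rank and analytic rank for $3$-tensors \cite{AKZ,CM}. Our main result settles the general case.

\begin{thm}[Structure theorem for transverse sets]\label{main}
For every prime $p$ there is a constant $C_p$ such that every transverse set $A\subseteq V\times Y$ with $|A|\geq p^{-d}|V||Y|$ contains a bilinear variety of codimension at most $C_pd$.
\end{thm}

\begin{rem}
A bilinear variety of codimension at most $r$ has density at least $p^{-r}$. So for \emph{every} transverse set of density $p^{-d}$, the least codimension of a variety inside it lies between $d$ and $C_pd$.
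\end{rem}

Here are two other forms of the theorem.

\begin{coro}\label{cor}
\begin{enumerate}[(i)]
\item If $P\subseteq V\times Y$ has density at least $p^{-d}$, then the closure of $P$ under horizontal and vertical sums contains a bilinear variety of codimension at most $C_pd$.
\item Let $(N_x)_{x\in V}$ be subspaces of a space $W$, of dimension at most $d$, with $N_0=0$ and $N_{x+x'}\subseteq N_x+N_{x'}$ for all $x,x'$. Then there are $V'\leq V$, $K\leq W$ and linear maps $T_1,\dots,T_m\colon V\to W$ with $\codim V'+\dim K+m\leq C_pd$ such that
$$N_x\subseteq K+\operatorname{span}\{T_1x,\dots,T_mx\}\quad\text{for all }x\in V'.$$
\end{enumerate}
\end{coro}

In Part (i) we make no claim about the number of sums. A bound independent of $d$ would imply the polynomial Bogolyubov conjecture, as one sees by taking $P$ to be a product set.

Our proof finds the forms $\beta_i$ in about $\log d$ rounds, at a cost that halves in each round. The difficulty is that after the first round, the equations that are still missing may be invisible at almost every $x$ (see Example \ref{hidden}). So we cannot choose auxiliary points at random. We obtain them by the polynomial method instead, from a degree theorem (Theorem \ref{degree}) which we prove using local cohomology.

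\subsection{Organization and notation}

Section \ref{s:reg} introduces the excess of a transverse set and regular systems of forms, and ends with an outline of the proof. Sections \ref{s:deg}--\ref{s:main} carry out that outline. Section \ref{s:op} lists some open questions. Appendix \ref{s:app} compares two rank conditions over $\F_p$ and over its algebraic closure.

We use the following notation.
\begin{itemize}
\item The prime $p$ is fixed and $\kk$ is the algebraic closure of $\F_p$. Outside Section \ref{s:deg} and the appendix, vector spaces are finite-dimensional and over $\F_p$ unless we say otherwise.
\item Constants in $O(\cdot)$ are absolute.
\item For subspaces $P,S$ of one space, $[P:S]:=\dim(P+S)-\dim S$.
\item We put $W:=Y^*$, and $\perp$ denotes annihilators between $Y$ and $W$.
\item The \emph{codimension} of a product of subspaces $V'\times Y'$ is $\codim V'+\codim Y'$.
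\item A function on $\F_p^n$ is identified with its reduced polynomial, in which every exponent is less than $p$. The indicator function of an affine subspace of codimension $c$ has degree $(p-1)c$.
\end{itemize}

\section{Excess and regular systems}\label{s:reg}

\subsection{The excess of a transverse set}

\begin{conv}
Until Section \ref{s:main}, all rows and columns of a transverse set are assumed to be non-empty.
\end{conv}

A \emph{system} on $V\times Y$ is a tuple $\beta=(\beta_1,\dots,\beta_m)$ of bilinear forms, which need not be linearly independent. Its common zero set is denoted by $Z(\beta)$.

\begin{defn}[Excess]
Let $A\subseteq Z(\beta)$ be transverse. The \emph{vertical excess} of $A$ in $Z(\beta)$ is $\max_x\dim(Z(\beta)_x/A_x)$, and the \emph{horizontal excess} is $\max_y\dim(Z(\beta)^y/A^y)$.
\end{defn}

If either excess is $0$, then $A=Z(\beta)$. Neither excess increases when $A$ and $Z(\beta)$ are both intersected with a product of subspaces, or with the zero set of further forms.

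Put $N_x:=A_x^\perp$ and $L_x:=Z(\beta)_x^\perp=\operatorname{span}\{\beta_i(x,\cdot)\}$. Then $L_x\subseteq N_x\subseteq W$ and
$$N_{x+x'}\subseteq N_x+N_{x'},\qquad L_{x+x'}\subseteq L_x+L_{x'}.$$
For a tuple $X=(x_1,\dots,x_j)$ in $V$, we write $N(X):=\sum_iN_{x_i}$ and $L(X):=\sum_iL_{x_i}$. These spaces depend only on the span of $X$.

\begin{ex}\label{hidden}
Let $V=Y=(\F_p^R)^{m+1}$ and $\gamma_i(x,y)=x_i\cdot y_i$ for $0\leq i\leq m$. Let $A=Z(\gamma_0,\dots,\gamma_m)$ and $\beta_i=\gamma_i-\gamma_0$ for $1\leq i\leq m$. The vertical excess of $A$ in $Z(\beta)$ is $1$. However, $N_x=L_x$ as soon as one $x_i$ is zero. So the missing equation is visible only for a proportion $(1-p^{-R})^{m+1}$ of the points $x$. In our argument $R$ is a constant and $m$ is arbitrarily large.
\end{ex}

\subsection{Regular systems}

For $\lambda\in\kk^m$, let $\lambda\cdot\beta:=\sum_i\lambda_i\beta_i$, viewed as a bilinear form over $\kk$. Let $\Sigma_j(\beta)$ be the affine cone $\{\lambda\in\kk^m\colon\rank(\lambda\cdot\beta)\leq j\}$.

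\begin{defn}[Regular system]
A system $\beta$, over $\F_p$ or $\kk$, is \emph{$(R,\eta)$-regular} if
$$\dim\Sigma_j(\beta)\leq\eta+j/R\quad\text{for all }j\geq0.$$
When a number $e>0$, called the \emph{scale}, has been fixed, \emph{$s$-regular} means $(s,e/s)$-regular.
\end{defn}

For instance, the system $\beta$ in Example \ref{hidden} is $(R,0)$-regular.

\begin{lem}\label{stable}
Fix a scale $e$.
\begin{enumerate}[(i)]
\item If $\beta$ is $s$-regular on a product of subspaces, then it is $s$-regular on $V\times Y$.
\item If $\beta$ is $s$-regular, then it is $s/(c+1)$-regular on every product of subspaces of codimension at most $ce$.
\item Let a system be divided into $n$ blocks. Suppose that for each block there is a linear substitution, made separately in the two arguments, which turns that block into an $s$-regular system and all other blocks into zero. Then the system is $s/n$-regular.
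\end{enumerate}
\end{lem}
\begin{proof}
A substitution does not increase rank, and a restriction of codimension $\nu$ lowers rank by at most $\nu$. This gives (i) and (ii). It also shows in (iii) that $\Sigma_j$ lies in a product of $n$ cones of dimension at most $(e+j)/s$.
\end{proof}

Let $z_\beta(V',Y')$ be the dimension of the space of $\lambda\in\F_p^m$ for which $\lambda\cdot\beta$ vanishes on $V'\times Y'$. If this product has codimension $\nu$, then all these forms have rank at most $\nu$. So an $s$-regular system satisfies
\begin{equation}\label{easyhall}
z_\beta(V',Y')\leq(e+\nu)/s.
\end{equation}
Lemma \ref{descent} in the appendix is a converse: if $z_\beta(V',Y')\leq\nu/(4s)$ for all products, then $\beta$ is $(s,0)$-regular.

\begin{lem}[Regularization]\label{regularize}
Let $\beta$ be a system of $m$ forms and let $s>0$.
\begin{enumerate}[(i)]
\item There are an integer $m'\geq0$ and a product $V'\times Y'$ of codimension at most $4sm'$, with $z_\beta(V',Y')=m'$, on which $\beta$ has the same span as an $(s,0)$-regular system of $m-m'$ forms.
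\item If $z_\beta(V',Y')\leq(e+\nu)/(8s)$ for every product of every codimension $\nu$, then $\beta$ is $s$-regular at scale $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $V'\times Y'$, of codimension $\nu$, to maximize $z_\beta(V',Y')-\nu/(4s)$, and put $m':=z_\beta(V',Y')$. The maximum is non-negative, so $\nu\leq4sm'$. By maximality, Lemma \ref{descent} applies to a basis of the span of the restricted forms. This proves (i). Under the hypothesis of (ii) we get $\nu\leq(e+\nu)/2$. Hence $\nu\leq e$ and $m'\leq e/s$, and so $\dim\Sigma_j(\beta)\leq m'+j/s\leq(e+j)/s$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}

At the start we have the empty system and excesses $O(d)$. Suppose that we have reached a regular system $\beta$ with both excesses at most $e$. We halve them at a cost of $O_p(e)$, however many forms $\beta$ has.

\textbf{Step 1.} We show that multiplying a function on $Z(\beta)$ by $\one_{Z(\beta)}$ raises its degree by almost the full degree of $\one_{Z(\beta)}$ (Section \ref{s:deg}).

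\textbf{Step 2.} We deduce that the vertical excess is almost attained at points which are in general position for $\beta$. Moreover, any bounded number of translated general position conditions can be met at once (Section \ref{s:gen}).

\textbf{Step 3.} We show that a matrix-valued map which is additive up to rank $r$ is everywhere within rank $O(r)$ of a linear map (Section \ref{s:rank}).

\textbf{Step 4.} We parametrize $N_x/L_x$ at points in general position. By Step 2, the parametrization extends to an almost additive map on all of $V$. By Step 3, this map gives at most $e$ new forms. They account for almost all of $N_x/L_x$ at points in general position, and hence everywhere, by Step 2 again (Section \ref{s:half}).

\textbf{Step 5.} We restore regularity and iterate. The cost of regularization is charged to the forms that it removes (Section \ref{s:main}).

\section{Degrees of functions supported on a bilinear variety}\label{s:deg}

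Fix an integer $Q\geq1$, and put $q:=Q+1$ and $\ell:=pq$. Give each coordinate on $V$ degree $1$ and each coordinate on $Y$ degree $Q$. We denote the resulting degree of a function by $\deg_Q$, with $\deg_Q0=-\infty$.

\begin{thm}[Degree theorem]\label{degree}
Let $\beta$ be an $(R,\eta)$-regular system of $m$ forms on $V\times Y$, with $R\geq16\ell$. Let $w_1,\dots,w_m\in Y^*$ and
$$Z:=\{(x,y)\colon\beta_i(x,y)+w_i(y)=0\text{ for all }i\}.$$
Let $D$ be an integer. Suppose that $F\colon V\times Y\to\kk$ vanishes outside $Z$ and that $\deg_QF\leq(p-1)qm+D$. Then $F$ agrees on $Z$ with a function $g\colon V\times Y\to\kk$ such that
$$\deg_Qg\leq D+\ell\max\{2\eta,16D/R\}.$$
\end{thm}

\begin{rem}
Take $\eta=0$, $Q=1$, $w_i=0$ and $D=-1$. Since $\one_Z\neq0$, its degree must be exactly $2(p-1)m$. The indicator functions of all fibres of $\beta$ then share a non-zero top degree part. So a $(32p,0)$-regular system maps $V\times Y$ onto $\F_p^m$. This resembles Hall's theorem for hypergraphs \cite{AH}. Annihilator theorems under Hall-type conditions, for linear forms in algebras whose variables square to zero, were proved by Yu \cite{Yu} and in \cite{ABC}.
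\end{rem}

The complex below is the standard one from the theory of support varieties (see \cite{AB}). We treat it with the acyclicity argument of Peskine and Szpiro \cite{PS} and a local cohomology argument in the manner of Roberts \cite{Rob}. The commutative algebra that we use can be found in \cite{BH}.

\subsection{A twisted Koszul complex}

We consider a graded $\kk$-algebra $M$ with elements $b_i\in M_q$ and $c_i\in M_{(p-1)q}$ such that $b_ic_i=0$ for $1\leq i\leq m$. There are two cases.
\begin{itemize}
\item \emph{The filtered case.} Let $t$ have degree $1$ and
$$M:=\kk[t,x,y]/(x_\alpha^p-t^{p-1}x_\alpha,\ y_\alpha^p-t^{(p-1)Q}y_\alpha).$$
Then $M_j$ is the space of functions with $\deg_Q\leq j$, and multiplication by $t$ is the inclusion $M_j\to M_{j+1}$. Let $b_i\in M_q$ be the function $\beta_i+w_i$. Put $\tau:=t^{(p-1)q}$ and $c_i:=\tau-b_i^{p-1}$. The product $c_1\cdots c_m$ is the function $\one_Z$.
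\item \emph{The graded case.} Let $M:=\kk[x,y]/(x_\alpha^p,y_\alpha^p)$, $b_i:=\beta_i$ and $c_i:=-\beta_i^{p-1}$. This is the filtered case modulo $t$. It makes sense for any system over $\kk$, and it is compatible with linear changes of coordinates over $\kk$.
\end{itemize}

Let $\mathsf K:=M\otimes\bigwedge(\xi_1,\dots,\xi_m)$, and let $\iota_i$ be the contraction dual to $\xi_i$. Let $S:=\kk[\chi_1,\dots,\chi_m]$. On $\KK:=\mathsf K\otimes S$ define
$$\partial:=\sum_ib_i\iota_i+\sum_i\chi_ic_i\,\xi_i\wedge.$$
Then $\partial^2=\sum_i\chi_ib_ic_i=0$. For $f\in M_j$, the element $f\xi_I\chi^\alpha$ has
$$\text{\emph{weight} }\ 2j-(p-2)q|I|\qquad\text{and}\qquad\text{\emph{index} }\ |I|-2|\alpha|.$$
The map $\partial$ raises weight by $\ell$ and lowers index by $1$. Superscripts on $\KK$ and on its cohomology refer to weight. For each integer $w$, the modules $\KK^{w+\ell i}$ form a bounded below complex of finitely generated free $S$-modules. Because of the index grading, the supports of its cohomology modules are cones in $\kk^m$.

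For $a\in\kk^m$, let $\partial_a$ be the differential on $\mathsf K$ obtained by setting $\chi=a$. In the graded case, let $\omega(\beta;a)$ be the least weight in which $(\mathsf K,\partial_a)$ has non-zero cohomology, or $+\infty$ if there is none. In the filtered case there is also no cohomology in weights below $\omega(\beta;a)$. Indeed, $t$ is injective on $\mathsf K$ and raises weight, so the cohomology of least weight injects into that of $\mathsf K/t\mathsf K$.

\begin{lem}\label{koszul}
\begin{enumerate}[(i)]
\item If $\gamma$ is one more bilinear form, then
$$\omega(\beta;a)-\ell\leq\omega((\beta,\gamma);(a,0))\leq\omega(\beta;a).$$
\item Let $\beta'$ be obtained from $\beta$ by an invertible linear change of the forms, with $\beta'_1=u\cdot\beta$. Then $\omega(\beta;0)=\omega(\beta';0)$ and
$$\omega(\beta;(u_1^p,\dots,u_m^p))=\omega(\beta';(1,0,\dots,0)).$$
\item If $\gamma$ is a single form of rank $r\geq1$, then $\omega(\gamma;1)\geq2r-\ell$.
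\end{enumerate}
\end{lem}
\begin{proof}
In Part (i), the larger complex is the cone of multiplication by $\gamma$ on the smaller one. The new generator has weight $-(p-2)q\geq-\ell$, which gives the first inequality. Multiplication by $\gamma$ raises weight, so a class of least weight survives in the cone. This gives the second.

For Part (ii), make the same linear change in the $\xi_i$, which leaves $\partial_0$ unchanged. It remains to compare $\partial_0-\vartheta\wedge$ with $\partial_0-\vartheta'\wedge$, where
$$\vartheta:=\sum_iu_i^p\beta_i^{p-1}\xi_i,\qquad\vartheta':=(u\cdot\beta)^{p-1}(u\cdot\xi).$$
These have the same boundary even when the $\beta_i$ are regarded as indeterminates. By exactness of the Koszul complex of a polynomial ring, $\vartheta-\vartheta'=\partial_0\sum_{i<j}\zeta_{ij}\xi_i\xi_j$, where each $\zeta_{ij}$ is homogeneous of degree $p-2$ in $\beta_1,\dots,\beta_m$. The element $\Xi:=\prod_{i<j}(1+\zeta_{ij}\xi_i\xi_j)$ is invertible, has weight $0$, and satisfies $\partial_0\Xi=(\vartheta-\vartheta')\Xi$. So multiplication by $\Xi$ intertwines the two differentials.

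For Part (iii), we may take $\gamma=x_1y_1+\dots+x_ry_r$ and discard the other variables. Suppose first that $Q=1$. When $r=1$, the cohomology is spanned by $x^i,y^i$ for $1\leq i\leq p-1$ and by $x^{p-1}y^i\xi,\ x^iy^{p-1}\xi$ for $0\leq i\leq p-2$. All of these have weight at least $2$. By Parts (i) and (ii) and the K\"unneth formula,
$$\omega(\gamma;1)\geq\omega((x_1y_1,\dots,x_ry_r);(1,\dots,1))\geq2r.$$
For general $Q$, the complex of $\gamma$ is bigraded by $w_x:=2\deg_x-(p-2)|I|$ and $w_y:=2\deg_y-(p-2)|I|$, where the degrees are the ordinary ones. The weight is $w_x+Qw_y$. We have shown that $w_x+w_y\geq2r$ on cohomology. Also $w_y\geq-(p-2)$, since $|I|\leq1$. The bound follows.
\end{proof}

\subsection{Local cohomology}

Assume that $m\geq1$. Let $\UU:=\operatorname{Spec}S\setminus\{0\}$, and let
$$J:=(\chi_1\cdots\chi_m)^{-1}\kk[\chi_1^{-1},\dots,\chi_m^{-1}]$$
be the $m$-th local cohomology module of $S$ at the origin. It is the only non-zero cohomology of the complex $\bigotimes_i(S\to S[\chi_i^{-1}])$. Tensoring that complex with $\KK$ gives exact sequences
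\begin{equation}\label{les}
\HH^{w+\ell(m-1)}\longrightarrow H^w(\KK\otimes_SJ)\overset{\pi}{\longrightarrow}H^{w+\ell m}(\KK)\longrightarrow\HH^{w+\ell m}.
\end{equation}
Here $\HH$ is the hypercohomology of $\KK$ on $\UU$, with each \v Cech degree counted as weight $\ell$. We record two facts about \eqref{les}.

\textbf{Fact 1.} The map $\pi$ lowers index by $m$. All indices in $\KK\otimes_SJ$ are at least $2m$, with equality exactly on $M(\chi_1\cdots\chi_m)^{-1}$. All indices in $\KK$ are at most $m$, with equality exactly on $M\xi_1\cdots\xi_m$, so this part contains no non-zero boundary. Thus $\pi$ kills the classes of index greater than $2m$. Moreover,
\begin{equation}\label{norm}
\pi\bigl(g(\chi_1\cdots\chi_m)^{-1}\bigr)=\pm gc_1\cdots c_m\,\xi_1\cdots\xi_m\qquad(g\in M).
\end{equation}
For $m=1$, this holds because $\partial(\chi_1^{-1})=c_1\xi_1$, so that $(\pm c_1\xi_1,\chi_1^{-1})$ is a cycle of the double complex. In general, the double complex is the tensor product over $M$ of $m$ such complexes, and we take $g$ times the product of these cycles.

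\textbf{Fact 2.} Let $\kappa(w)$ be the dimension of $\bigcup_{i\leq m}\operatorname{supp}H^{w+\ell i}(\KK)$, taken to be $0$ if this set is empty. The hypercohomology spectral sequence gives a finite decreasing filtration $\mathrm{Fil}^j$ of $\HH^v$, with $\mathrm{Fil}^0=\HH^v$, whose $j$-th quotient is a subquotient of $H^j(\UU,\widetilde{H^{v-\ell j}(\KK)})$. If a module is supported on a cone of dimension at most $\kappa$, then its sheaf on $\UU$ has no cohomology in degrees $j\geq\kappa$, by Grothendieck's vanishing theorem. Hence
\begin{equation}\label{fil}
\mathrm{Fil}^{\kappa(w)}\HH^{w+\ell i}=0\quad\text{for all }i\leq m.
\end{equation}

\begin{prop}\label{support}
Let $\beta$ be $(R,\eta)$-regular over $\kk$, with $R\geq16\ell$.
\begin{enumerate}[(i)]
\item If $u\cdot\beta$ has rank $r\geq1$, then $\omega(\beta;(u_1^p,\dots,u_m^p))\geq r-\ell(\eta+2)$.
\item In both the filtered and the graded case, $\kappa(w)\leq\max\{2\eta,4w/R\}$.
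\item $\omega(\beta;0)\geq-\ell\lceil\eta\rceil$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.

We start with Part (i). By Lemma \ref{koszul}(ii), we may assume that $u=(1,0,\dots,0)$ and $\beta_1=x_1y_1+\dots+x_ry_r$. For $c\in\kk$, let $\beta_i^{(c)}$ be obtained from $\beta_i$ by multiplying these $2r$ variables by $c$. If $c\neq0$, then this substitution, followed by a rescaling of the $\xi_i$, turns the differential into
$$c^p\Bigl(\beta_1\iota_1-\beta_1^{p-1}\xi_1\wedge+\sum_{i\geq2}\beta_i^{(c)}\iota_i\Bigr).$$
By semicontinuity, it suffices to prove the vanishing for the expression in brackets at $c=0$. That complex is the tensor product of the complex of $(\beta_1;1)$ in $2r$ variables and the complex of $(\beta';0)$ in the other variables, where $\beta':=(\beta_2^{(0)},\dots,\beta_m^{(0)})$. Deleting $2r$ variables lowers ranks by at most $2r$, so $\beta'$ is $(R,\eta+2r/R)$-regular. By Lemma \ref{koszul}(iii) and Part (iii) for $m-1$ forms, all cohomology has weight at least
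$$2r-\ell-\ell(\eta+2r/R+1)\geq r-\ell(\eta+2).$$

For Part (ii), suppose that $\kappa:=\kappa(w)>2\eta$. Let $\mathfrak p$ be the prime ideal of a component of dimension $\kappa$ of the union of supports. Consider the complex $G^i:=\KK^{w+\ell i}_{\mathfrak p}$ over the regular local ring $S_{\mathfrak p}$, which has dimension $m-\kappa$. Let $i_1\leq m$ be the least integer with $H^{i_1}(G)\neq0$. This module has finite length. Let $i_0$ be the least integer at which $G$ has cohomology after tensoring with the residue field. The complex $G$ is split exact below $i_0$. Hence $i_0\leq i_1$, and the cokernel of $G^{i_1-1}\to G^{i_1}$ has projective dimension at most $i_1-i_0$. This cokernel contains $H^{i_1}(G)$, so it has depth $0$. The Auslander--Buchsbaum formula gives $m-\kappa\leq i_1-i_0$, and so $i_0\leq\kappa$.

By semicontinuity, $\omega(\beta;a)\leq w+\ell\kappa$ for every point $a$ of the component. Taking $p$-th roots of coordinates preserves dimension. So by regularity, the component contains a point $(u_1^p,\dots,u_m^p)$ with $\rank(u\cdot\beta)\geq R(\kappa-\eta)\geq R\kappa/2$. Since $\eta+2\leq3\kappa$, Part (i) gives
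$$w\geq R\kappa/2-4\ell\kappa\geq R\kappa/4.$$

For Part (iii), we work in the graded case, and first assume that $\eta=0$. Let $w<0$. Then $\kappa(w)=0$, so $\pi$ is injective by \eqref{les} and \eqref{fil}. By Fact 1, $H^w(\KK\otimes_SJ)$ is therefore concentrated in index $2m$. Elements of that index have non-negative weight, so $H^w(\KK\otimes_SJ)=0$ for all $w<0$.

Now let $w:=\omega(\beta;0)$, which we may assume to be finite, and embed $\kk$ in $J$ as its socle. The module $J/\kk$ is a union of modules of finite length supported at the origin, so $H^{w-\ell}(\KK\otimes_S(J/\kk))=0$. Hence the non-zero space $H^w(\mathsf K,\partial_0)$ injects into $H^w(\KK\otimes_SJ)$. It follows that $w\geq0$.

For general $\eta$, a generic subspace of $\kk^m$ of codimension $\min\{\lceil\eta\rceil,m\}$ meets each cone $\Sigma_j(\beta)$ in dimension at most $j/R$. Apply the case $\eta=0$ to a basis of this subspace, and add the remaining forms using Lemma \ref{koszul}(i).
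\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
We may assume that $m\geq1$, and we work in the filtered case. View $F$ as an element of $M_{(p-1)qm+D}$. Since $b_iF=0$ for all $i$, the element $F\xi_1\cdots\xi_m$ is a cycle of weight $2D+\ell m$ and index $m$.

The anticommutators of $\partial$ with $\xi_i\wedge$ and with $\iota_i$ are $b_i$ and $\chi_ic_i$. So wherever $\chi_i$ is invertible, $\tau=c_i+b_i^{p-1}$ acts as zero on cohomology. Thus $\tau$ kills the cohomology sheaves of $\KK$ on $\UU$, and it maps $\mathrm{Fil}^j\HH$ into $\mathrm{Fil}^{j+1}\HH$.

Let $j:=\lfloor\max\{2\eta,16D/R\}\rfloor$. The cycle $\tau^jF\xi_1\cdots\xi_m$ has weight $w+\ell m$ for some $w\leq2D+2\ell j$. By Proposition \ref{support}(ii),
$$\kappa(w)\leq\max\{2\eta,\ 8D/R+j/2\}<j+1.$$
By \eqref{fil}, the image of this cycle in $\HH$ is zero. By \eqref{les} and Fact 1, we get $\tau^jF=gc_1\cdots c_m$ for some $g\in M_{D+(p-1)qj}$. As functions, this says that $F=g\one_Z$.
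\end{proof}

\section{Points in general position}\label{s:gen}

The next proposition is the only place where we use Theorem \ref{degree}. Its conclusion (iii) restores its regularity hypothesis, so it can be applied repeatedly.

\begin{prop}[Generic choice]\label{generic}
For all positive integers $s,t$ there is $s'=s'(p,s,t)$ with the following property. Fix a scale $e$, a system $\beta$ of $m$ forms on $V\times Y$, and a vector space $\VV$. Suppose that we are given
\begin{itemize}
\item at most $t$ surjective affine maps $X_j\colon\VV\to V^{b_j}$ with $b_j\leq t$, and subspaces $Y_j\leq Y$ such that $\beta$ is $s'$-regular on $V\times Y_j$;
\item an $s'$-regular system $\gamma$ of $m_0$ forms on some $\VV\times Y_0$, and a transverse set $A_0\subseteq Z(\gamma)$ with both excesses at most $te$.
\end{itemize}
Let $e^*$ be the vertical excess of $A_0$. Then there is $\x\in\VV$ such that
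\begin{enumerate}[(i)]
\item $\codim(A_0)_{\x}\geq m_0+e^*-e/s$;
\item for each $j$, the space $Y'_j:=Y_j\cap L(X_j(\x))^\perp$ has codimension at least $b_jm-e/s$ in $Y_j$;
\item for each $j$, $\beta$ is $s$-regular on $V\times Y''$ for every $Y''\leq Y'_j$ of codimension at most $te$.
\end{enumerate}
\end{prop}

When only (ii) and (iii) are needed, we take $Y_0=0$ and $m_0=0$.

\begin{proof}
Put $\sigma:=8(t+2)s$, $Q:=(t+1)s$ and $\ell:=p(Q+1)$. For each $j$, introduce variables $x_{j,1},\dots,x_{j,\sigma}\in V$ and $y_{j,1},\dots,y_{j,\sigma}\in Y_j$. We call $\x$ and the $x_{j,i}$ the left variables. We call $y_0\in Y_0$ and the $y_{j,l}$ the right variables. Let $Z$ be defined by the equations
$$\gamma(\x,y_0)=0,\qquad\beta(X_j(\x)_i,y_{j,l})=0,\qquad\beta(x_{j,i},y_{j,l})=0$$
for all possible $i,j,l$. The number of scalar equations is
$$\mathfrak m:=m_0+\sum_j(\sigma b_jm+\sigma^2m).$$
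If $s'$ is large, then their bilinear parts form an $R$-regular system with $R:=16\ell^2t$, by Lemma \ref{stable}(iii).

Let $F$ be the indicator function of the set of points of $Z$ with $(\x,y_0)\in A_0$. When either the left or the right variables are fixed, this set is empty or an affine subspace. So $F$ has degree at most $(p-1)(\mathfrak m+te)$ in the left variables and at most $(p-1)(\mathfrak m+e^*)$ in the right variables. Hence
$$D:=\deg_QF-(p-1)(Q+1)\mathfrak m\leq\ell te.$$
For some value of the left variables, $F$ cuts out a subspace of codimension $e^*$ in the fibre of $Z$. So every function that agrees with $F$ on $Z$ has $\deg_Q\geq(p-1)Qe^*$. Theorem \ref{degree} now gives $D\geq(p-1)Qe^*-e$.

Take a monomial of $F$ with maximal $\deg_Q$, and write its left and right degrees as $(p-1)(\mathfrak m+u)$ and $(p-1)(\mathfrak m+v)$. Then $u\leq te$, $v\leq e^*$ and $u+Qv\geq Qe^*-e$. Therefore
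\begin{equation}\label{uv}
u\geq-e\quad\text{and}\quad v\geq e^*-e/s.
\end{equation}
Delete the variables of $\x$ from this monomial. This lowers its left degree by at most $(p-1)(m_0+te+\sum_j\sigma b_jm)$, which is a bound for the degree of $F$ in $\x$. The coefficient in $F$ of the remaining monomial is a non-zero function of $\x$. Fix an $\x$ at which it does not vanish.

We now have $F(\x,\cdot)=F_0\prod_jF_j$, where the factors involve disjoint sets of variables. Here $F_0$ is the indicator function of $(A_0)_{\x}$. The factor $F_j$ is the indicator function of the conditions $y_{j,l}\in Y'_j$ and $\beta(x_{j,i},y_{j,l})=0$. Let $n_j\leq b_jm$ be the codimension of $Y'_j$ in $Y_j$. In units of $p-1$, the degree of $F_0$ is $\codim(A_0)_{\x}\leq m_0+e^*$, the left degree of $F_j$ is at most $\sigma^2m$, and the right degree of $F_j$ is at most $\sigma n_j+\sigma^2m$. Comparing these bounds with \eqref{uv} gives (i) and (ii). It also shows that the total degree of $F_j$ satisfies
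\begin{equation}\label{lower}
\deg F_j\geq(p-1)\bigl(\sigma b_jm+2\sigma^2m-(t+2)e\bigr).
\end{equation}

To prove (iii), take a product of codimension $\nu$ in $V\times Y'_j$. After a linear change of the forms, suppose that $\beta_1,\dots,\beta_{m'}$ vanish on it. In suitable coordinates on $V\times Y'_j$, every monomial of these forms contains one of $\nu$ special coordinates. Consider
$$\prod_{h\leq m'}\ \prod_{i,l\leq\sigma}\bigl(1-\beta_h(x_{j,i},y_{j,l})^{p-1}\bigr)$$
as a function on $V^\sigma\times(Y'_j)^\sigma$. Its degree in the non-special variables is at most $(p-1)\sigma^2m'$. After reduction, its degree in the special variables is at most $(p-1)\sigma\nu$. Taking the other equations into account, we get
$$\deg F_j\leq(p-1)\bigl(\sigma b_jm+2\sigma^2(m-m')+\sigma^2m'+\sigma\nu\bigr).$$
With \eqref{lower} and $\sigma\geq t+2$, this yields $m'\leq(e+\nu)/\sigma$. By Lemma \ref{regularize}(ii), $\beta$ is $\sigma/8$-regular on $V\times Y'_j$. Lemma \ref{stable}(ii) then gives (iii).
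\end{proof}

\section{Approximate homomorphisms in the rank metric}\label{s:rank}

\begin{thm}[Linearization in the rank metric]\label{kz}
Let $f\colon V\to W_1\otimes W_2$ satisfy $\rank(f(x)+f(y)-f(x+y))\leq r$ for all $x,y\in V$. Then there is a linear map $T\colon V\to W_1\otimes W_2$ with $\rank(f(x)-T(x))=O(r)$ for all $x\in V$.
\end{thm}

Statements of this kind go back to Kazhdan and Ziegler \cite{KZ}. Green and Peluse \cite[Proposition 1.2]{GP} obtain the bound $O(r)$ on a set of density $p^{-O(r)}$, from a much weaker hypothesis. They also report a related manuscript of Albinhassan, Kelbel, Mercuri and Michalewski which excludes characteristic $2$. We need the conclusion for every $x$ and every $p$, so we give a proof. The plan of attaching subspaces to single points, correcting $f$, and then using the symmetry of the equation $x+y+z=0$ is taken from the outline in \cite[Section 4]{GP}.

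For $G\in W_1\otimes W_2$, let $\col G\leq W_1$ and $\row G\leq W_2$ be its column and row spaces. Let $\|G\|_{P,P'}$ be the rank of its image in $(W_1/P)\otimes(W_2/P')$. This quantity is subadditive in $G$. Replacing $P$ by $P+P_1$ lowers it by at most $[(\col G+P)\cap P_1:P]$, and similarly for rows.

\begin{lem}[Cores]\label{core}
Let $P$ be a random subspace of a fixed space and let $\tau>0$. There is a subspace $P^\circ$, called a \emph{$\tau$-core} of $P$, such that $\dim P^\circ\leq\tau^{-1}\E\dim P$ and
$$\E[P\cap S:P^\circ]\leq\tau[S:P^\circ]\quad\text{for every fixed }S\supseteq P^\circ.$$
In particular, in the quotient by $P^\circ$ we have $\E\dim(P\cap S)\leq\tau\dim S$ for every fixed $S$.
\end{lem}
\begin{proof}
As in the construction of the Harder--Narasimhan filtration, choose $P^\circ$ to maximize $\E\dim(P\cap P^\circ)-\tau\dim P^\circ$. Compare it with $0$ and with $S$.
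\end{proof}

The next lemma is an approximate version, for matrices, of Sun's intersection property for shifted modules and of his passage from pairwise compatible classes to a common representative \cite[Sections 3 and 5.1]{Sun}.

\begin{lem}[Intersection and gluing]\label{glue}
Let $k\in\{3,4\}$, let $P_i\leq W_1$ and $P'_i\leq W_2$ for $1\leq i\leq k$, and put
$$\Delta:=\sum_i(\dim P_i+\dim P'_i)-\dim\sum_iP_i-\dim\sum_iP'_i.$$
\begin{enumerate}[(i)]
\item Every $G$ satisfies $\rank G=O(\Delta+\sum_{i\leq3}\|G\|_{P_i,P'_i})$.
\item For all $G_1,\dots,G_k$ there is $G$ such that for every $i$,
$$\|G-G_i\|_{P_i,P'_i}=O\Bigl(\Delta+\sum_{j<l}\|G_j-G_l\|_{P_j+P_l,P'_j+P'_l}\Bigr).$$
\end{enumerate}
\end{lem}
\begin{proof}
By removing $\Delta$ dimensions in total, we may make the $P_i$ independent and the $P'_i$ independent. This changes each quantity $\|\cdot\|$ by at most $\Delta$. Choose complements $P_0$ and $P'_0$ to their sums, and split tensors into blocks $P_a\otimes P'_b$. For every block there is $i\in\{1,2,3\}\setminus\{a,b\}$. That block of $G$ has rank at most $\|G\|_{P_i,P'_i}$, which proves (i). For (ii), copy that block from $G_i$. If $j\notin\{a,b\}$, it differs from the same block of $G_j$ by rank at most $\|G_i-G_j\|_{P_i+P_j,P'_i+P'_j}$.
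\end{proof}

Write $c_f(x,y):=f(x)+f(y)-f(x+y)$. We call $f$ \emph{odd} if $f(-x)=-f(x)$ for all $x$. This is no restriction when $p=2$.

\begin{prop}\label{newton}
Let $f$ be odd and let $\rho:=\E_{x,y}\rank c_f(x,y)$. Then there is an odd map $f'$ with $\E_{x,y}\rank c_{f'}(x,y)\leq\rho/2$ and $\E_x\rank(f(x)-f'(x))=O(\rho)$.
\end{prop}
\begin{proof}
Write $c:=c_f$, and let $0<\tau<1$ be a constant to be chosen at the end. Until then, implied constants do not depend on $\tau$.

\textbf{Step 1: subspaces attached to points.} For each $x$, let $C_x$ and $C'_x$ be $\tau$-cores of $\col c(x,y)$ and $\row c(x,y)$, where $y$ is uniform. For a quadruple $\mathbf y=(y,z,y',z')$ with $y+z=y'+z'$, put
$$G(\mathbf y):=f(y)+f(z)-f(y')-f(z')=c(y,z)-c(y',z').$$
Let $\mathbf y$ and $(t,u,t',u')$ be independent uniform quadruples of this kind. Since $f$ is odd,
\begin{align*}
G(\mathbf y)={}&c(y,t)-c(y',t')-c(t,-t')+c(y+t,z+u)\\
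&+c(z,u)-c(z',u')-c(u,-u')-c(y'+t',z'+u').
\end{align*}
Let $P$ be the sum of $C_{y+t}$ and the column spaces of the first three terms in the first line. Let $P'$ be the sum of $C'_{z'+u'}$ and the row spaces of the first three terms in the second line. Then
$$\|G(\mathbf y)\|_{P,P'}\leq[S\cap\col c(y+t,z+u):P]+[S'\cap\row c(y'+t',z'+u'):P'],$$
where $S:=\col G(\mathbf y)+P$ and $S':=\row G(\mathbf y)+P'$.

Given $\mathbf y,t,t'$, the space $S$ is fixed and $z+u$ is uniform. By Lemma \ref{core}, the first term has mean at most $\tau\E[S:C_{y+t}]\leq5\tau\rho$. Conditioning on $\mathbf y,u,u'$ gives the same bound for the second term. Define
\begin{align*}
P_x&:=\col c(t,-t')+\sum_{\pm}\bigl(\col c(\pm x,t)+\col c(\pm x,t')+C_{\pm x+t}\bigr),\\
P'_x&:=\row c(u,-u')+\sum_{\pm}\bigl(\row c(\pm x,u)+\row c(\pm x,u')+C'_{\pm x+u'}\bigr).
\end{align*}
By Markov's inequality, we can fix $(t,u,t',u')$ so that
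\begin{equation}\label{quad}
\E_x(\dim P_x+\dim P'_x)=O(\rho/\tau),\qquad\E_{\mathbf y}\|G(\mathbf y)\|_{P_y+P_{y'},P'_z+P'_{z'}}=O(\tau\rho).
\end{equation}

\textbf{Step 2: correcting $f$.} Pass to the quotients of $W_1$ and $W_2$ by $\tau^2$-cores of $P_x$ and $P'_x$, where $x$ is uniform. Take $x,y_1,\dots,y_4$ independent and uniform. Apply Lemma \ref{glue} to the spaces $P_{y_i},P'_{x-y_i}$ and the tensors $G_i:=f(y_i)+f(x-y_i)$. By \eqref{quad} and Lemma \ref{core}, the bound in Part (ii) of that lemma has mean $O(\tau\rho)$.

Let $G$ be obtained by gluing the first three tensors, and $G'$ by gluing all four. By Part (i) of the lemma, $\E\rank(G-G')=O(\tau\rho)$. Hence $\E\|G-G_4\|_{P_{y_4},P'_{x-y_4}}=O(\tau\rho)$, and $G$ does not depend on $y_4$. So if $g(x)$ minimizes $\E_y\|g(x)-f(y)-f(x-y)\|_{P_y,P'_{x-y}}$, then
\begin{equation}\label{corrected}
\E_{y,z}\|g(y+z)-f(y)-f(z)\|_{P_y,P'_z}=O(\tau\rho).
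\end{equation}
Since $f$ is odd and $P_y,P'_y$ are even in $y$, we may take $g$ to be odd. By \eqref{corrected}, $\E_{x,y}\|g(x)-f(x)\|_{P_y,P'_{x-y}}=O(\rho)$. Lemma \ref{glue}(i) then gives $\E_x\rank(g(x)-f(x))=O(\rho)$.

\textbf{Step 3: using symmetry.} Add the column and row spaces of $g(x)-f(x)$ to $P_x$ and $P'_x$. Then pass to the quotients by $\tau^2$-cores once more. Now \eqref{corrected} says that $\E\|c_g(y,z)\|_{P_y,P'_z}=O(\tau\rho)$.

Let $(y_1,y_2,y_3)$ be uniform subject to $y_1+y_2+y_3=0$. Its entries are pairwise independent. Write $P_i:=P_{y_i}$ and $P'_i:=P'_{y_i}$. The tensor $G:=\sum_ig(y_i)$ equals $c_g(y_i,y_j)$ whenever $i\neq j$. For $\{i,j,l\}=\{1,2,3\}$ we have
\begin{align*}
\|G\|_{0,P'_i}&\leq\|G\|_{P_j,P'_i}+\|G\|_{P_l,P'_i}+\dim(P_j\cap P_l),\\
\rank G&\leq\|G\|_{0,P'_1}+\|G\|_{0,P'_2}+\dim(P'_1\cap P'_2).
\end{align*}
It follows that $\E\rank c_g=O(\tau\rho)$. Fix $\tau$ so that this is at most $\rho/2$.

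We have factored out subspaces of total dimension $O(\rho/\tau^3)$. So lifting $g$ by fixed linear sections of the two quotient maps gives the required $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kz}]
We have $\rank f(0)\leq r$ and $\rank(f(x)+f(-x))\leq2r$. So we can make $f$ odd by changing each value by rank at most $2r$. Now iterate Proposition \ref{newton}. A non-zero value of $\rho$ is at least $|V|^{-2}$, so we reach a linear map $T$ with $\E_x\rank(f(x)-T(x))=O(r)$. Finally, $h:=f-T$ satisfies $\rank h(x)\leq\rank h(x+y)+\rank h(y)+O(r)$. Average this over $y$.
\end{proof}

\section{Halving the excess}\label{s:half}

\begin{prop}[Halving the excess]\label{halve}
There is $R=R(p)$ with the following property. Let $\beta$ be a system on $V\times Y$ which is $R$-regular at scale $e$. Let $A\subseteq Z(\beta)$ be transverse with both excesses at most $e$. Then there are a product $V'\times Y'$ of codimension at most $Re$ and a system $\beta'$ of at most $e$ forms on it such that, inside $V'\times Y'$, the set $A\cap Z(\beta')$ has vertical excess at most $e/2$ in $Z(\beta,\beta')$.
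\end{prop}

We prove this in several steps. Let $m$ be the number of forms in $\beta$. It is essential that no error term depends on $m$.

\textbf{Step 0: choice of parameters.} Let $\epsilon$ be a small absolute constant with $1/\epsilon$ an integer, and put $\theta:=\epsilon e$. Implied constants do not depend on $\epsilon$. Define
$$r(j):=\max_{X\in V^j}[N(X):L(X)],$$
so that $0\leq r(j)\leq je$. Let $n_i:=(10/\epsilon)^i$. For some $i\leq1/\epsilon$ we have $r(n_i)/n_i\leq r(n_{i+1})/n_{i+1}+\theta$. For some $0\leq k<n_i$ we have $r(k+1)-r(k)\leq r(n_i)/n_i$. Put $n:=n_{i+1}$ and $\mu:=m+r(n)/n$. Then $n$ is bounded in terms of $\epsilon$, and
\begin{equation}\label{window}
m+r(k+1)-r(k)\leq\mu+\theta,\qquad2k+8\leq\epsilon n.
\end{equation}
Choose integers $s_1,s_2,s_3,s_4,s_5,R$ in this order, each sufficiently large in terms of $p$, $\epsilon$ and the previous ones.

\textbf{Step 1: three auxiliary tuples.} For each $j\geq1$, the set
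$$\{(X,y)\in V^j\times Y\colon y\in N(X)^\perp\}$$
is transverse. It lies in the zero set of the system $(\beta(x_i,y))_{i\leq j}$, which is $R/j$-regular by Lemma \ref{stable}(iii). Its vertical excess is $r(j)$ and its horizontal excess is at most $je$.

We apply Proposition \ref{generic} three times, with these sets as $A_0$ and with $X_1$ the identity map. We first choose $B\in V^n$ with $Y_1=Y$. Then we choose $U\in V^k$ with $Y_1=N(B)^\perp$, and $U'\in V^k$ with $Y_1=N(B,U)^\perp$. (If $k=0$, then $U$ and $U'$ are empty.) Put
$$S_0:=N(U,U'),\qquad S_*:=N(B)+S_0,\qquad K:=N(U)\cap N(U').$$
Then $\beta$ is $s_5$-regular on $V\times S_*^\perp$, and
\begin{gather}
\dim N(B)\geq n\mu-\theta,\qquad\dim N(U),\ \dim N(U')\geq km+r(k)-\theta,\label{large}\\
[L(U):N(B)],\ [L(U'):N(B,U)]\geq km-e.\label{free}
\end{gather}
Since $N(U)$ and $N(U')$ have dimension at most $k(m+e)$, it follows from \eqref{free} that
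\begin{equation}\label{overlap}
\dim K\leq(k+1)e,\qquad\dim(N(B)\cap S_0)\leq(2k+2)e.
\end{equation}
Here and below we use the inequality
$$\dim(P\cap(P_1+P_2))\leq\dim(P\cap P_1)+\dim((P+P_1)\cap P_2).$$
Also, $\dim N(U,x)\leq(k+1)m+r(k+1)$, and likewise for $U'$. So \eqref{window} and \eqref{large} give
\begin{equation}\label{upper}
[N_x:N(U)],\ [N_x:N(U')]\leq\mu+2\theta\quad\text{for all }x\in V.
\end{equation}

\textbf{Step 2: selecting points.} We say that a $j$-tuple $X$ is \emph{$s$-admissible} if
$$[L(X):S_*]\geq jm-e/s\quad\text{and}\quad\beta\text{ is $s$-regular on }V\times(S_*+N(X))^\perp.$$
The empty tuple is $s_5$-admissible. A \emph{derived tuple} of $X$ is a tuple of linear combinations of the entries of $X$ whose coefficient vectors are linearly independent. Admissibility passes to derived tuples. It is also unaffected by adding a linear combination of the entries of $B$ to an entry of $X$.

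\textbf{Claim 1.} For every $s$ there is $s'=s'(p,s)$ such that the following holds. For $i$ in a set of size at most $6$, let $X_i$ be an $s'$-admissible tuple of length at most $2$, and let $v_i\in V$. Let $P\leq W$ have dimension at most $e$. Then there is $w\in V$ such that for every $i$, the tuple $(X_i,w+v_i)$ is $s$-admissible and
$$[N_{w+v_i}:S_0+N(X_i)+P]\geq\mu-20\theta.$$

To see this, apply Proposition \ref{generic} with $2s$ in place of $s$ to the maps $w\mapsto w+v_i$ and the spaces $(S_*+N(X_i))^\perp$. We obtain a $w$ for which all the tuples $(X_i,w+v_i)$ are $s$-admissible.

Fix $i$, and write $x:=w+v_i$ and $S:=S_0+N(X_i)+P$. By admissibility, $\dim(S_*\cap N(X_i,x))\leq4e$. So by \eqref{overlap}, $\dim(N(B)\cap(S+N_x))\leq(2k+7)e$. If $(h_1,\dots,h_n)$ is any derived $n$-tuple of $B$, then $N(B)\subseteq N_x+\sum_lN_{x+h_l}$. By \eqref{window} and \eqref{large},
$$\sum_{l=1}^n[N_{x+h_l}:S]\geq[N(B):S+N_x]\geq n\mu-\theta-(2k+7)e\geq n(\mu-\theta).$$
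Let $h$ be the combination of the entries of $B$ given by a uniform non-zero coefficient vector. Averaging over derived tuples, we get $\E[N_{x+h}:S]\geq\mu-\theta$. By \eqref{upper}, $\mu+2\theta-[N_{x+h}:S]$ is non-negative, and its mean is at most $3\theta$. So for some $h$, the sum of these quantities over $i$ is at most $18\theta$. Replacing $w$ by $w+h$ proves Claim 1.

\textbf{Step 3: an almost additive map.} A bar denotes the image in $\bar W:=W/K$. We call a $j$-tuple $X$ with $j\leq3$ \emph{good} if $[N(X):S_0]\geq j\mu-60\theta$. If $X'$ is a derived $j'$-tuple of a good tuple, then
\begin{equation}\label{dim}
\dim\bar N(X')=j'\mu+O(\theta).
\end{equation}
Indeed, \eqref{upper} shows that $N(X')\cap S_0$ has codimension $j'\mu+O(\theta)$ in $N(X')$. It also shows that $N(X')\cap N(U)$ and $N(X')\cap N(U')$ have codimension $O(\theta)$ in $N(X')\cap S_0$. The same is then true of their intersection $N(X')\cap K$.

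By Claim 1, we can fix $a\in V$ such that $(a)$ is $s_4$-admissible and $[N_a:S_0]\geq\mu-20\theta$. We use $N_a$ to put coordinates on the other spaces $N_x$, much as in \cite{Mil}. Let $E$ be a complement to $\bar L_a$ in $\bar N_a$, so that $\dim E\leq e$. Since $N_a\subseteq N_{a+x}+N_x$, for every $x\in V$ we can choose a linear map $f(x)\colon E\to\bar N_x$ with
$$u+f(x)u\in\bar N_{a+x}\quad\text{for all }u\in E.$$

\textbf{Claim 2.} If $(a,x)$ is good, then $[\bar N_x:\bar L_x+f(x)E]=O(\theta)$. If $(a,x,x')$ is good, then $\rank(f(x)+f(x')-f(x+x'))=O(\theta)$.

For the first statement, let $v\in\bar N_x$. There is $u'\in\bar N_a$ with $u'+v\in\bar N_{a+x}$. Working modulo $K$, write $u'=(\lambda\cdot\beta)(a,\cdot)+u$ with $\lambda\in\F_p^m$ and $u\in E$. Then
$$v-(\lambda\cdot\beta)(x,\cdot)-f(x)u\in\bar N_x\cap\bar N_{a+x}.$$
This intersection has dimension $O(\theta)$ by \eqref{dim}.

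For the second statement, let $I:=\bar N(a+x,x')\cap\bar N(a+x',x)$. By \eqref{dim}, $\dim I=\mu+O(\theta)$. Since $I\supseteq\bar N_{a+x+x'}$, we have $I+\bar N(x,x')=\bar N(a,x,x')$. So $\dim(I\cap\bar N(x,x'))=O(\theta)$. For $u\in E$, both $u+f(x)u+f(x')u$ and $u+f(x+x')u$ lie in $I$, and their difference lies in $\bar N(x,x')$. This proves Claim 2.

\textbf{Step 4: the new forms.} Let $\GG$ be the set of $x\in V$ such that $(a,x)$ is $s_1$-admissible and $[N_x:S_0+N_a]\geq\mu-20\theta$. For $x\in\GG$, the pair $(a,x)$ is good.

\textbf{Claim 3.} If $x_1,\dots,x_j\in\GG$ with $j\leq6$ and $\sum_i\pm x_i=0$, then $\sum_i\pm f(x_i)$, with the same signs, has rank $O(\theta)$.

Let $v_0=0,v_1,\dots,v_j=0$ be the partial sums. Apply Claim 1 with $s=1$ to the tuples $(a,x_i)$. We get a $w$ such that every $(a,x_i,w+v_i)$ is good. The triple $(a,x_i,w+v_{i-1})$ has the same span, so it is good too. By Claim 2, $f(w+v_i)-f(w+v_{i-1})$ differs from $\pm f(x_i)$ by rank $O(\theta)$. Summing over $i$ proves Claim 3.

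By Claim 1 applied to two copies of $(a)$, for every $z\in V$ there is $x_z$ with $x_z,x_z+z\in\GG$. Put $\tilde f(z):=f(x_z+z)-f(x_z)$. By Claim 3, $\tilde f$ is additive up to rank $O(\theta)$ on all of $V$, and it agrees with $f$ up to rank $O(\theta)$ on $\GG$. By Theorem \ref{kz}, there is a linear map $T\colon V\to\operatorname{Hom}(E,\bar W)$ with $\rank(T(x)-f(x))=O(\theta)$ for all $x\in\GG$.

Since $\bar W$ is the dual of $K^\perp$, the forms $(x,y)\mapsto(T(x)u)(y)$ are defined on $V\times K^\perp$. Letting $u$ run over a basis of $E$, we get a system $\beta'$ of at most $e$ forms. The annihilators of the columns of $Z(\beta,\beta')$ and of $A\cap Z(\beta')$ are
$$L'_x:=\bar L_x+T(x)E\quad\text{and}\quad N'_x:=\bar N_x+T(x)E.$$
By Claim 2 and the choice of $T$,
\begin{equation}\label{close}
[\bar N_x:L'_x]=O(\theta)\quad\text{and}\quad[L'_x:\bar N_x]=O(\theta)\quad\text{for all }x\in\GG.
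\end{equation}

\textbf{Claim 4.} If $(a,z)$ is $s_2$-admissible, then $[N'_z:L'_z]=O(\theta)$.

Apply Claim 1 to $(a,z)$, with $P$ a lift of $T(z)E$. We get an $x$ such that $(a,z,x)$ is $s_1$-admissible and $[N_x:S_0+N(a,z)+P]\geq\mu-20\theta$. Since $N_{z+x}+N_z=N_x+N_z$, both $x$ and $z+x$ lie in $\GG$. Moreover, $[\bar N_x:N'_z]\geq\mu-20\theta$. Together with \eqref{dim} and \eqref{close}, this gives $\dim(L'_x\cap N'_z)=O(\theta)$.

On the other hand, $N_z\subseteq N_x+N_{z+x}$ and $L'_{z+x}\subseteq L'_z+L'_x$. So \eqref{close} gives $[N'_z:L'_z+L'_x]=O(\theta)$. Since
$$N'_z\cap(L'_z+L'_x)=L'_z+(N'_z\cap L'_x),$$
Claim 4 follows.

\textbf{Step 5: passing to all points.} Apply Lemma \ref{regularize}(i) with $s=s_3$ to $(\beta,\beta')$ on $V\times K^\perp$. We get a product $V'\times Y'$, of codimension $\nu\leq4s_3m'$ in $V\times K^\perp$, on which $Z(\beta,\beta')=Z(\gamma)$ for an $s_3$-regular system $\gamma$. By \eqref{easyhall} and \eqref{overlap},
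$$m'\leq e+(e+\dim K+\nu)/R\leq2e+\nu/(8s_3).$$
Hence $\nu\leq16s_3e$, and $V'\times Y'$ has codimension at most $Re$ in $V\times Y$.

Let $A_0$ be the part of $A\cap Z(\beta')$ inside $V'\times Y'$. Both of its excesses in $Z(\gamma)$ are at most $e$. Let $e^*$ be the vertical one. By Lemma \ref{stable}(ii), $\beta$ is $s_3$-regular on $V'\times(S_*+N_a)^\perp$. Apply Proposition \ref{generic} with $V'$ in place of both $V$ and $\VV$, with $X_1$ the identity map, $Y_1=(S_*+N_a)^\perp$, $s=2s_2$ and $t=1$. We obtain $z\in V'$ with
$$\dim(Z(\gamma)_z/(A_0)_z)\geq e^*-\theta.$$
By conclusions (ii) and (iii) and Lemma \ref{stable}(i), the pair $(a,z)$ is $s_2$-admissible. The left hand side above is at most $[N'_z:L'_z]$, which is $O(\theta)$ by Claim 4. So $e^*=O(\epsilon e)$, and this is at most $e/2$ if $\epsilon$ is small enough. Proposition \ref{halve} follows. \qed

\section{Proof of the main theorem}\label{s:main}

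We first bound the codimensions of all rows and columns. A reduction of this kind, by dependent random choice, appears in \cite{Mil}.

\begin{lem}\label{start}
Let $A\subseteq V\times Y$ be transverse of density at least $p^{-d}$, with empty rows and columns allowed. There is a product $V_0\times Y_0$ of codimension at most $4d$ in which every row and column of $A$ is a subspace of codimension at most $4d$.
\end{lem}
\begin{proof}
Let $(x,y)$ be uniform in $A$. Then $\E\,p^{\codim A_x}\leq|V||Y|/|A|\leq p^d$, so $\E\codim A_x\leq d$ by Jensen's inequality. Likewise $\E\codim A^y\leq d$. Hence there is $y_0$ such that $V_0:=A^{y_0}$ is non-empty and
$$\codim V_0+\E_{x\in V_0}\codim A_x\leq2d.$$
Since $A_x\supseteq A_{x+x'}\cap A_{x'}$, averaging over $x'\in V_0$ gives $\codim A_x\leq4d$ for every $x\in V_0$. Choose $Y_0$ in the symmetric way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
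Restrict to the product given by Lemma \ref{start}, and start with the empty system and $e=4d$. We maintain a product of subspaces and a system $\beta$ on it such that $A\cap Z(\beta)$ has both excesses at most $e$ in $Z(\beta)$.

While $e\geq1$, we perform the following round, with $R$ given by Proposition \ref{halve}. Make $\beta$ $(R,0)$-regular by Lemma \ref{regularize}(i), and apply Proposition \ref{halve}. Then repeat both operations with the roles of the two factors exchanged. None of these operations increases either excess, so we may now replace $e$ by $e/2$.

When $e<1$, both excesses are $0$, and so $Z(\beta)\subseteq A$. The values of $e$ used in the rounds have sum at most $8d$. So the applications of Proposition \ref{halve} add at most $16d$ forms and cost codimension at most $16Rd$. Each regularization costs codimension at most $4R$ for every form it removes, so these cost at most $64Rd$ in total. The final variety has codimension at most $(80R+20)d$.
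\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Part (i), the closure of $P$ is a transverse set of density at least $p^{-d}$. For Part (ii), apply Theorem \ref{main} to $\{(x,y)\in V\times W^*\colon y\in N_x^\perp\}$ and take annihilators of the columns.
\end{proof}

\section{Open questions}\label{s:op}

Our constant depends on $p$ only through the hypothesis $R\geq16\ell$ and the error term in Theorem \ref{degree}.

\begin{ques}
Does Theorem \ref{main} hold with a constant independent of $p$?
\end{ques}

The proof uses throughout that $A$ is exactly closed under horizontal and vertical sums.

\begin{ques}
How many horizontal and vertical sums are needed in Corollary \ref{cor}(i)? Does the polynomial Bogolyubov conjecture imply that a bounded number suffices?
\end{ques}

Chen and Ye \cite{CY} recently proved that partition rank is bounded linearly by analytic rank for tensors of every order. This answers the following question for zero sets of multilinear forms.

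\begin{ques}
Let $A\subseteq V_1\times\dots\times V_k$ have density at least $p^{-d}$, and suppose that all its fibres in the coordinate directions are subspaces. Must $A$ contain a multilinear variety defined by $O_{p,k}(d)$ equations?
\end{ques}

\appendix

\section{From a Hall condition to regularity}\label{s:app}

Let $T$ be a non-zero trilinear form over a field, and let $\alpha_1,\alpha_2,\alpha_3>0$. The \emph{$G$-stable rank} of $T$ with these weights is the infimum of
$$\alpha_1\sum_la_l+\alpha_2\sum_ib_i+\alpha_3\sum_jc_j.$$
The infimum is over all choices of bases of the three spaces and all non-negative reals $a_l,b_i,c_j$ such that $a_l+b_i+c_j\geq1$ whenever the coefficient $T_{lij}$ is non-zero.

\begin{thm}[Derksen {\cite[Section 2]{Der}}]\label{derksen}
For any positive weights, the $G$-stable rank of a tensor over a perfect field does not change when the field is extended to its algebraic closure.
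\end{thm}

\begin{lem}\label{descent}
Let $\beta$ be a system over $\F_p$ such that $z_\beta(V',Y')\leq\nu/(4s)$ for every product $V'\times Y'$ of every codimension $\nu$. Then $\beta$ is $(s,0)$-regular.
\end{lem}
\begin{proof}
We may assume that $m\geq1$. The hypothesis for $\nu=0$ says that the forms are linearly independent. We first show that $z_\beta(V',Y')\leq\nu/(2s)$ for subspaces and coefficients over $\kk$.

Suppose not. Consider $T(\lambda,x,y):=(\lambda\cdot\beta)(x,y)$ with weights $(1,\frac1{2s},\frac1{2s})$. Take bases adapted to $V'$, to $Y'$ and to the space of $\lambda$ whose forms vanish on $V'\times Y'$. Assign the value $0$ to the basis vectors in these three subspaces and $1$ to all others. This shows that the $G$-stable rank over $\kk$ is less than $m$.

By Theorem \ref{derksen}, there are bases $(\lambda_l),(v_i),(y_j)$ over $\F_p$ and numbers $a_l,b_i,c_j$ as in the definition, with
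$$\sum_l(1-a_l)>\frac1{2s}\Bigl(\sum_ib_i+\sum_jc_j\Bigr).$$
For $t>0$, let $V_t$ be spanned by the $v_i$ with $b_i\leq t$, and let $Y_t$ be spanned by the $y_j$ with $c_j\leq t$. If $a_l<1-2t$, then $\lambda_l\cdot\beta$ vanishes on $V_t\times Y_t$. Hence
$$\int_0^\infty z_\beta(V_t,Y_t)\,dt\geq\frac12\sum_l(1-a_l)>\frac1{4s}\int_0^\infty\codim(V_t\times Y_t)\,dt,$$
which contradicts the hypothesis.

We finish with the tangent space argument used in \cite{AKZ,CM}. Let $\Lambda$ be an irreducible component of $\Sigma_j(\beta)$, and let $\lambda\in\Lambda$ be a point where the rank takes its maximal value $j'\leq j$. Differentiate the minors of size $j'+1$ at $\lambda$. We find that every tangent vector to $\Lambda$ at $\lambda$ gives a form which vanishes on the product of the left and right kernels of $\lambda\cdot\beta$. This product has codimension $2j'$. Therefore $\dim\Lambda\leq2j'/(2s)\leq j/s$.
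\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan and T. Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{AH} R. Aharoni and P. Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory \textbf{35} (2000), 83--88.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem{BGM} P.-Y. Bienvenu, D. Gonz\'alez-S\'anchez and \'A. D. Mart\'inez, \emph{A note on the bilinear Bogolyubov theorem: transverse and bilinear sets}, arXiv:1811.09853.

\bibitem{BL} P.-Y. Bienvenu and T. H. L\^e, \emph{A bilinear Bogolyubov theorem}, arXiv:1711.05349.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CY} Q. Chen and K. Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

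\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Analysis (2022).

\bibitem{Der} H. Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem{GM} W. T. Gowers and L. Mili\'cevi\'c, \emph{A bilinear version of Bogolyubov's theorem}, arXiv:1712.00248.

\bibitem{GP} B. Green and S. Peluse, \emph{A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm}, arXiv:2612.13906.

\bibitem{HL} K. Hosseini and S. Lovett, \emph{A bilinear Bogolyubov--Ruzsa lemma with polylogarithmic bounds}, Discrete Analysis (2019).

\bibitem{KZ} D. Kazhdan and T. Ziegler, \emph{Approximate cohomology}, Selecta Math. \textbf{24} (2018), 499--509.

\bibitem{Mil} L. Mili\'cevi\'c, \emph{A note on transverse sets and bilinear varieties}, arXiv:2308.15175.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

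\bibitem{Rob} P. Roberts, \emph{Cohen--Macaulay complexes and an analytic proof of the new intersection conjecture}, J. Algebra \textbf{66} (1980), 220--225.

\bibitem{Sun} W. Sun, \emph{Spherical higher order Fourier analysis over finite fields II: additive combinatorics for shifted modules}, arXiv preprint, 2023.

\bibitem{Yu} Y. Yu, \emph{Note on the additive basis conjecture}, arXiv preprint, 2025.

\bibitem{ABC} \emph{A proof of the Additive Basis Conjecture}, arXiv:2612.28575.

\end{thebibliography}

\end{document}
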